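# Fast collisions of quasi-one-dimensional dipolar bright solitons: exponentially small phase dependence and a $v^{-6}$ law for the inelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the head-on collision of two bright solitons, with velocities $\pm v$, in the quasi-one-dimensional Gross–Pitaevskii equation of a dipolar condensate. Simulations indicate that fast collisions are quasi-elastic and insensitive to the relative phase. We prove quantitative versions of both statements, for solitons of any size and any dipolar strength. The dependence of the outcome on the phase, and the number of atoms exchanged, are $O(e^{-cv})$. At orders $v^{-1}$ and $v^{-2}$ each soliton acquires only a constant phase and a delay. At order $v^{-3}$ it receives a nonuniform phase imprint, which we compute. Its internal energy rises by an explicit, strictly positive multiple of $v^{-6}$. The results hold for a class of nonlocal interactions, and within this class the coefficient of $v^{-6}$ vanishes only for the integrable contact interaction.

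## 1. Introduction

A bright soliton is a wave packet whose spreading is arrested by self-attraction. Such packets have been produced in Bose–Einstein condensates (BECs) with attractive contact interactions [1], and their collisions have been observed [2]. In one dimension the contact model is integrable, so its solitons collide elastically.

In a dipolar BEC, head-to-tail attraction can bind a soliton even when the scattering length $a$ is positive [3, 4]. Chiquillo [5] studied the quasi-one-dimensional (quasi-1D) model numerically and with a Gaussian ansatz, and found solitons for $a$ below the dipolar length $a_{dd}$. In those simulations slow collisions depend strongly on the phase difference $\delta$. Fast collisions appear independent of $\delta$ and produce two slightly altered "quasi-solitons". Edmonds *et al.* [6] later mapped the regimes of free collision, binding and fusion numerically. These works do not give the size of the alteration, or of the residual phase dependence, at large velocity.

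The closest rigorous result is due to Abou Salem, Fröhlich and Sigal [7]. For a class of local and Hartree nonlinearities, they show that fast solitons keep their shape for times of order $\alpha\ln v$, with an $L^2$ error $O(v^{-(1-\alpha)/2})$. They allow an external potential and perturbed data. Their Hartree examples have exponentially decaying kernels, and their bound does not decide whether the collision is inelastic. Other collision regimes of local equations are treated in [8]. For generalized KdV equations, Martel and Merle proved inelasticity, and Muñoz related elasticity to integrability [9]. In optics, formal expansions in the inverse velocity describe collisions of weakly perturbed Kerr solitons [10]. Malomed [11] found perturbatively that the polarization exchanged between fast vector solitons is exponentially small.

Here we determine the outcome of a fast dipolar collision, with no assumption of near-integrability or of linear stability. Theorem 1 shows that the phase dependence is exponentially small. Theorem 2 gives the outgoing solitons with error $O(v^{-4})$. Theorem 3 gives the energy deposited in each of them,

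$$\Delta E_\pm=\frac{N_\mp^2}{128\,v^6}\int Q_\pm^2\,(\Theta_\pm')^2\,dy+O(v^{-7}),$$

and shows that the integral is positive. Here $Q_\pm$ and $N_\pm$ are the incoming profiles and atom numbers, and $\Theta_\pm$ is an explicit Fourier multiplier applied to $Q_\pm^2$.

Several tools are borrowed. The extra phase variable comes from nonlinear geometric optics [12]. Analytic norms with a shrinking radius, and norms built on the Galilean operator, appear in [13]. Stopping an iteration after $O(v)$ steps is Neishtadt's device [14]. The treatment of the collision as a kick followed by linear evolution follows [10].

Section 2 presents the model, its solitons and the estimates we need. Section 3 contains the collision results, and section 4 summarizes them.

## 2. Analytical consideration

### 2.1. The quasi-1D mean-field model

We use transverse oscillator units and normalize $\phi$ to the number of atoms. The reduced equation of [5] is

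$$i\partial_t\phi=-\tfrac12\partial_z^2\phi+(W|\phi|^2)\phi,\qquad W\rho=g\rho-K*\rho .\tag{1}$$

The operator $W$ is the Fourier multiplier

$$\hat W(q)=2a+2a_{dd}\int_0^\infty p\Big(\frac{3q^2}{p^2+q^2}-1\Big)e^{-p^2/2}\,dp=g-\hat K(q),$$

so that

$$g=2a+4a_{dd},\qquad \hat K(q)=6a_{dd}\int_0^\infty\frac{p^3e^{-p^2/2}}{p^2+q^2}\,dp,\qquad K(z)=3a_{dd}\int_0^\infty p^2e^{-p^2/2-p|z|}\,dp.\tag{2}$$

In particular $\hat W(0)=2(a-a_{dd})$. In the dipolar case we take $a\ge0$ and $a_{dd}>0$.

Our collision results hold for any real $g$ and any real even $K$ such that, for some constant $B$,

$$|K(z)|\le B\langle z\rangle^{-3},\qquad |\hat K'(q)|\le B\langle q\rangle^{-3},\qquad \langle z\rangle=(1+z^2)^{1/2}.\tag{3}$$

The kernel (2) satisfies (3), as do exponential and Gaussian kernels. Equation (1) is globally well posed in $H^1$ [15]. It conserves the atom number $\int|\phi|^2$, the momentum $P=\operatorname{Im}\int\bar\phi\phi'$ and the energy

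$$E(\phi)=\tfrac12\int|\phi'|^2+\tfrac12\int|\phi|^2\,W|\phi|^2 .$$

The collision is governed by the number $b=\hat W(0)+g$ and by the bounded, even, continuous function

$$M(q)=b\,(q\hat W'-\hat W)+(\hat W+g)^2-2g^2=-g\hat K(0)+b\,(q\eta)'+\eta^2,\tag{4}$$

where $\eta(q)=\hat K(0)-\hat K(q)$. For the dipolar kernel, with $E_1$ the exponential integral,

$$b=4a+2a_{dd},\qquad \eta=3a_{dd}\,q^2e^{q^2/2}E_1(q^2/2),\qquad M(0)=-12a_{dd}(a+2a_{dd}).$$

### 2.2. Variational construction of the solitons

By a *soliton* we mean a nonzero real $Q\in H^1$ such that

$$-\tfrac12Q''+(WQ^2)Q+\omega Q=0,\qquad \omega>0.\tag{5}$$

We write $\rho=Q^2$ and $N=\int\rho$. The following proposition confirms the existence range found in [5]. Its proof is standard.

**Proposition.** *For the dipolar kernel with $a<a_{dd}$ and any $N>0$, the energy has a symmetric decreasing minimizer at atom number $N$, and this minimizer is a soliton. For $a\ge a_{dd}$ there is no soliton.*

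*Proof.* Let $a<a_{dd}$. We have $E\ge\frac12\|\phi'\|_2^2-\frac12K(0)N^2$. Since $\hat W(0)<0$, a sufficiently wide trial function has negative energy. Hence the infimum $e(N)$ is finite and negative.

The kernel $K$ is positive and symmetric decreasing, so symmetric decreasing rearrangement does not increase $E$ [16]. A rearranged minimizing sequence is bounded in $H^1$ and satisfies $\phi^2\le N/(2|z|)$. A subsequence therefore converges weakly in $H^1$ and strongly in $L^4$ to some $Q$ with $E(Q)\le e(N)<0$. For $\lambda>1$ we have $E(\lambda Q)\le\lambda^4E(Q)<e(N)$, which forces $\int Q^2=N$. The Lagrange multiplier satisfies $\omega N=\frac12\|Q'\|_2^2-2E(Q)>0$.

If $a\ge a_{dd}$, then $\hat W\ge0$, and multiplying (5) by $Q$ and integrating gives a contradiction. ∎

We call these minimizers *ground states*. The collision theorems apply to all solitons.

**Lemma 1.** *For each soliton there is a constant $B$ such that $\|\Pi Q\|_{H^1}\le B^{\ell+1}\ell!$ whenever $\Pi$ is a product of $\ell$ factors, each equal to $y$ or $\partial_y$.*

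*Proof.* The potential $W\rho$ tends to zero at infinity. Hence $Q$ decays exponentially, and $\|y^jQ\|_2\le B^{j+1}j!$.

Suppose that $\|\partial^jQ\|_{H^1}\le B_0R^jj!$ for $j\le\ell+1$. Differentiating (5) $\ell$ times in the algebra $H^1$ gives

$$\|\partial^{\ell+2}Q\|_{H^1}\le(2\omega+BB_0^2)\,B_0R^\ell(\ell+2)!.$$

The induction closes if $R$ is large.

Now write $\|\Pi Q\|_2^2=\int Q\,\Pi^*\Pi Q$ and commute all factors $y$ to the left. This produces at most $(2\ell)!/[(2\ell-2r)!\,2^rr!]$ terms $\pm y^i\partial^j$ with $i+j=2\ell-2r$. Each contributes at most $\|y^iQ\|_2\|\partial^jQ\|_2\le B^{2\ell+2}(2\ell-2r)!$. Sum over $r$ and use $(2\ell)!\le4^\ell\ell!^2$. The same argument applies to $\partial_y\Pi$. ∎

The linearization about $Q$ is the real-linear operator

$$\mathcal Lh=-\tfrac12h''+(\omega+W\rho)h+2Q\,W(Q\operatorname{Re}h),\qquad \mathcal LQ'=\mathcal L(iQ)=0.$$

Let $S(t)$ be the solution operator of $i\partial_th=\mathcal Lh$. Its norm on $H^s$ is at most $e^{B|t|}$. It conserves $\langle\mathcal Lh,h\rangle$, where $\langle f,h\rangle=\operatorname{Re}\int f\bar h$.

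With $D=-i\partial_y$, we define the real function

$$\Theta=M(D)\rho .\tag{6}$$

We shall use two identities:

$$\mathcal L(yQ'+\tfrac12Q)=\big\{-2\omega+(q\hat W'-\hat W)(D)\rho\big\}Q,\qquad \langle\mathcal L(i\Theta Q),i\Theta Q\rangle=\tfrac12\int\rho\,(\Theta')^2.\tag{7}$$

By (5), the left side of the first equals $\{-2\omega-2W\rho-y(W\rho)'+W(y\rho)'\}Q$. The Fourier transform of $W(y\rho)'-y(W\rho)'$ is $(q\hat W)'\hat\rho$, which proves it. The second follows from (5) by integration by parts.

### 2.3. The relative phase as a coordinate

Fix two solitons $Q_\pm$, with frequencies $\omega_\pm$ and atom numbers $N_\pm$. Let $T\ge1$, and let $k=2v$ be the relative velocity. We denote by $\phi_\delta$ the solution of (1) with

$$\phi_\delta(t,z)=e^{-iv^2t/2}\sum_\pm e^{\pm i(vz+\delta/2)}e^{i\omega_\pm t}Q_\pm(z\mp vt)\qquad\text{at }t=-T.\tag{8}$$

The solitons meet at $t=0$, and we observe them at $t=T$. This is the protocol of [5].

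**Constants.** The letter $B$ denotes constants that depend only on $W$, on $Q_\pm$, and on any fixed order of differentiation that appears. The constants $C$ and $1/c$, and those implicit in $O(\cdot)$, are at most $e^{BT}$. None depends on $v$ or $\delta$. Throughout we assume $v\ge C$.

All values of $\delta$ can be treated at once by writing

$$\phi_\delta(t,z)=e^{-iv^2t/2}\,U^{\rm ex}(t,z,vz+\delta/2),$$

with $U^{\rm ex}(t,z,\theta)$ periodic in $\theta$. For $F=\sum_nF_n(z)e^{in\theta}$, let $\Omega$ and $\mathcal W$ act on the $n$th harmonic as

$$\Omega_n=\tfrac12(n^2-1)v^2+nvD+\tfrac12D^2,\qquad \mathcal W_n=\hat W(D+nv).$$

Set $\mathcal N(F,G,H)=[\mathcal W(F\bar G)]H$. Split it as $\mathcal N=\mathcal N_d+\mathcal N_x$, where the *direct* part $\mathcal N_d$ retains only the $\theta$-average of $F\bar G$, and $\mathcal N_x$ is the *exchange* part. We abbreviate $\mathcal N(F,F,F)$ to $\mathcal N(F)$.

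Consider the problem

$$i\partial_tU=\Omega U+\mathcal N_d(U)+\chi(t)\,\mathcal N_x(U),\qquad U(-T)=U^0(-T),\tag{9}$$

where $U^0=\sum_\pm e^{\pm i\theta+i\omega_\pm t}Q_\pm(z\mp vt)$. Its solution for $\chi\equiv1$ is $U^{\rm ex}$.

We reserve the name $U$ for the solution with a smooth cutoff $0\le\chi\le1$ that vanishes near $t=-T$, equals $1$ for $t\ge-T/2$, and satisfies

$$|\chi^{(j)}|\le(Bv)^j\qquad(0\le j\le v).$$

Such a cutoff is obtained by convolving a smooth step with $\lceil v\rceil$ normalized indicator functions of width $1/(8\lceil v\rceil)$. Neither $U$ nor $U^{\rm ex}$ depends on $\delta$, and both contain only odd harmonics.

We work in the algebra $X$ with norm $\|F\|_X=\sum_n(1+|n|)\|F_n\|_{H^1}$. On $X$ the group $e^{-it\Omega}$ is isometric, and $\mathcal W$ is bounded uniformly in $v$.

Introduce the operators

$$\Gamma_0=v^{-1}\partial_t,\qquad\Gamma_1=\partial_z,\qquad\Gamma_2=iJ,\qquad J=z+it(\partial_z+v\partial_\theta).$$

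Each preserves harmonics and commutes with $i\partial_t-\Omega$. Each obeys the Leibniz rule on $\mathcal N_d$ and on $\mathcal N_x$. For $\Gamma_2$ this follows from

$$(JF)\bar G-F\,\overline{JG}=it(\partial_z+v\partial_\theta)(F\bar G).$$

A *word* is an ordered product of these three operators. At a given time, let $|F|_\ell$ be the largest $X$ norm of a word of length $\ell$ applied to $F$, and put

$$[F]_m=\sum_{\ell=0}^m\frac{\sigma^\ell}{\ell!}\,|F|_\ell .$$

For a scalar function $f(t)$, define $[f]_m$ in the same way with $|f|_\ell=|\Gamma_0^\ell f|$. The Leibniz rule gives

$$[\mathcal N_{d,x}(F,G,H)]_m\le B[F]_m[G]_m[H]_m,\qquad [fF]_m\le[f]_m[F]_m,\qquad[\Gamma_jF]_m\le\frac{m+1}{\sigma}[F]_{m+1}.\tag{10}$$

Also $[\chi]_m\le B$ for $m\le v$ and $\sigma\le1$.

**Lemma 2.** *On $[-T,T]$,*

$$\|U-U^0\|_X+\|U^{\rm ex}-U^0\|_X\le C/v .$$

*Moreover, there are $\sigma\in[c,\frac12]$ and an integer $m_0\in[cv,v]$ such that $[U]_{m_0}\le B$ on $[-T,T]$.*

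*Proof.* When $U^0$ is inserted in (9), the residual consists of terms that couple the two solitons. By (3) and Lemma 1, its $X$ norm is at most $B\langle kt\rangle^{-3}$, so its time integral is at most $B/v$. Gronwall's inequality and continuity give existence on $[-T,T]$ and the first estimate. In particular $\|U\|_X,\|U^{\rm ex}\|_X\le B$.

Regularity with respect to $\partial_z$, $\partial_\theta$ and $J$ persists, because the differentiated equations are linear in the highest derivative. Equation (9) then gives regularity in $t$. Thus all $|U|_\ell$ are finite.

*Initial time.* We claim that a word $\Gamma^w$ of length $\ell$, containing $j$ factors $\Gamma_0$, satisfies

$$\|\Gamma^wU(-T)\|_X\le B_0R^\ell3^j\,\ell!\qquad\text{if }\ell+j\le v/R.\tag{11}$$

Here $B_0$ is independent of $T$, and $R=BT$ is large.

For $j=0$ this follows from Lemma 1, since $J$ acts on the envelopes of the initial data as $y-iT\partial_y$.

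Near $t=-T$ we have $\chi=0$, so $U$ has only the harmonics $\pm1$. On these harmonics,

$$\Gamma^{w_1}\Gamma_0\Gamma^{w_2}U=\Gamma^{w_1}\Big(\mp\partial_z+\frac{i}{2v}\partial_z^2\Big)\Gamma^{w_2}U-\frac iv\,\Gamma^{w_1}\Gamma^{w_2}\mathcal N_d(U).$$

By induction on $j$, the three terms on the right are bounded by $B_0R^\ell3^{j-1}\ell!$ times, respectively,

$$1,\qquad \frac{R(\ell+1)}{2v},\qquad \frac{BB_0^2(\ell+1)}{vR}.$$

For the last one we used that $\ell-1$ is an ordered sum of three nonnegative integers in $\ell(\ell+1)/2$ ways. Each factor is at most $1$ when $R^2\ge BB_0^2$, which proves (11).

With $m_0=\lfloor v/(2R)\rfloor$ and $\sigma_0=1/(6R)$, we obtain $[U]_{m_0}\le2B_0$ at $t=-T$.

*Propagation.* Let $\sigma(t)=\sigma_0e^{-\Lambda(t+T)}$ and

$$\Sigma(t)=\sum_{1\le\ell\le m_0}\frac{\sigma(t)^\ell}{\ell!}\,|U|_\ell .$$

Apply each word to (9) and use Duhamel's formula and (10). The upper right derivative of $\Sigma$ then satisfies

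$$\dot\Sigma\le-\Lambda\Sigma+B(B+\Sigma)^3.$$

Choose $\Lambda$, independently of $T$ and $v$, so that the right side is negative at $\Sigma=2B_0+1$. Then $\Sigma\le2B_0+1$ throughout, and we take $\sigma=\sigma(T)$. ∎

Write $U=Y+Z$, where $Y=Y_++Y_-$ and $Y_\pm=U_{\pm1}e^{\pm i\theta}$. Define the envelopes by

$$U_{\pm1}(t,z)=A_\pm(t,z\mp vt).$$

The operator $L=J-it\partial_z$ multiplies the $n$th harmonic by $z-nvt$. By (10),

$$[LF]_m\le C(m+1)[F]_{m+1}.\tag{12}$$

Consequently every fixed Schwartz seminorm of $A_\pm(t)$ is at most $C$, and

$$\|y^rA_\pm(t)\|_{H^1}\le B(Cr)^r\qquad(1\le r\le m_0).\tag{13}$$

**Lemma 3.** *For each fixed $m$,*

$$[Z]_m+[\mathcal N_x(Y)]_m+[\mathcal N_x(U)]_m\le Ce^{-cv}\qquad(\tfrac12\le|t|\le T),\tag{14}$$

$$[Z]_m\le C\big(k^{-2}\langle kt\rangle^{-2}+k^{-4}\big)\qquad(|t|\le T).\tag{15}$$

*Proof.* We have $\mathcal N_x(Y)=\mathcal N(Y_+,Y_-,Y)+\mathcal N(Y_-,Y_+,Y)$. Also,

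$$Y_+\bar Y_-=(kt)^{-r}\sum_{j=0}^r\binom rj(-1)^j\,(L^jY_+)\,\overline{L^{r-j}Y_-}.$$

For $|vt|\ge1$ we have $[1/(kt)]_m\le1/|vt|$. Therefore (10), (12) and Lemma 2 give

$$[\mathcal N_x(Y)]_m\le B\left(\frac{C(m+r)}{|vt|}\right)^r\qquad(|vt|\ge1,\ m+r\le m_0).\tag{16}$$

For $|n|\ge3$, equation (9) reads

$$\tfrac12(n^2-1)v^2U_n=iv\Gamma_0U_n+inv\,\partial_zU_n+\tfrac12\partial_z^2U_n-\big(\mathcal N_d(U)+\chi\mathcal N_x(U)\big)_n .\tag{17}$$

Replacing $U$ by $Y$ in the nonlinear terms costs at most $B[Z]_m$, and $\mathcal N_d(Y)$ has no harmonics with $|n|\ge3$. Dividing by $\frac12(n^2-1)v^2$, we obtain

$$[Z]_m\le\frac{C(m+2)}{v}\,[Z]_{m+2}+\frac B{v^2}\,[\mathcal N_x(Y)]_m\qquad(m+2\le m_0).\tag{18}$$

Take $r=\lfloor cv\rfloor$. Choose $c$ so small that $2r\le m_0$ and that, for $m\le r$ and $|t|\ge\frac12$, the fractions containing $C$ in (16) and (18) are at most $\frac12$. Then

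$$[Z]_m\le\tfrac12[Z]_{m+2}+B2^{-r}.$$

Iterating this $\lfloor(r-m)/2\rfloor$ times proves (14).

For fixed $m$, Lemma 2 and (16) give $[\mathcal N_x(Y)]_m\le C\langle kt\rangle^{-2}$ at all times. Four iterations of (18) then prove (15). ∎

## 3. Collision results

From now on, $A_\pm$ without a time argument in a theorem means $A_\pm(T,\cdot)$.

### 3.1. Independence of the phase difference

**Theorem 1.** *The envelopes $A_\pm$ do not depend on $\delta$. For every $\delta$,*

$$\Big\|\phi_\delta(T,z)-e^{-iv^2T/2}\sum_\pm e^{\pm i(vz+\delta/2)}A_\pm(z\mp vT)\Big\|_{H^1}\le Ce^{-cv}.\tag{19}$$

*Moreover,*

$$\Big|\int|A_\pm|^2-N_\pm\Big|+\|A_\pm\|_{H^1(|y|>v/2)}\le Ce^{-cv}.\tag{20}$$

Thus $\delta$ survives only as the relative phase of two separated packets. The number of atoms on each side of the origin equals the corresponding incoming number, up to $O(e^{-cv})$.

*Proof.* The function $U$ solves the equation for $U^{\rm ex}$ up to the term $(1-\chi)\mathcal N_x(U)$. This term is supported in $t\le-T/2$, so it is $O(e^{-cv})$ in $X$ by (14). Both solutions are bounded by $B$, and Gronwall's inequality gives $\|U^{\rm ex}-U\|_X\le Ce^{-cv}$.

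Now use (14) at $t=T$, together with

$$\|F(z,vz+\delta/2)\|_{H^1}\le Bv\|F\|_X.$$

This proves (19).

The nonlinearity in (9) is a real potential times $U$. That potential is obtained from $|U|^2$ by a symmetric operator that commutes with $\partial_\theta$. Hence both $\sum_n\|U_n\|_2^2$ and $\sum_nn\|U_n\|_2^2$ are conserved. With (14), this bounds the first term in (20). The second is bounded by (13), with $r=\lfloor cv\rfloor$ and $c$ small. ∎

### 3.2. Shape of the outgoing solitons

Let $\Theta_\pm$ and $S_\pm(t)$ be the objects of section 2.2 associated with $Q_\pm$.

**Theorem 2.** *There are real constants $\alpha_\pm=bN_\mp/k+O(k^{-3})$ such that, in $H^1$,*

$$A_\pm(y)=e^{i(\omega_\pm T-\alpha_\pm)}\left[Q_\pm\Big(y\pm\frac{bN_\mp}{k^2}\Big)-\frac{N_\mp}{k^3}\,S_\pm(T)\big(i\Theta_\pm Q_\pm\big)(y)\right]+O(k^{-4}).\tag{21}$$

To this accuracy, the collision displaces the soliton and imprints on it the phase $-N_\mp\Theta_\pm/k^3$ at $t=0$.

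*Proof.* We treat both signs together. Unmarked symbols refer to the soliton $\pm$, and starred symbols to the soliton $\mp$. We write $\tilde h(t,y)=h(t,y\pm kt)$.

Call a term $\mathcal R$ *negligible* if $\int_{-T}^T\|\mathcal R\|_{H^s}\,dt\le Ck^{-4}$ for each fixed $s$.

*Step 1: equations for the envelopes.* By (14), replacing $\chi$ by $1$ in the terms below makes a negligible error. Splitting frequencies at $|q|=k/2$ and using (3), we find

$$\|(\hat W(D\pm k)-\hat W(k))h\|_{H^s}\le Bk^{-3}\|h\|_{H^{s+3}},\qquad \hat W(k)=g+O(k^{-2}).\tag{22}$$

The Schwartz bounds on the envelopes give $\|U_1\bar U_{-1}\|_{H^s}\le C\langle kt\rangle^{-2}$. Combining (15), (17) and (22), we obtain

$$U_{\pm3}=-gk^{-2}\,U_{\pm1}^2\,\bar U_{\mp1}+\text{negligible}.$$

The first harmonic of $\mathcal N(U)$ is a sum over triples with $n_1-n_2+n_3=1$.

- The triples with all $n_j=\pm1$ give
$$(W|U_1|^2+W|U_{-1}|^2)U_1+U_{-1}\,\hat W(D+k)(U_1\bar U_{-1}).$$
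By (22), the last term equals $\hat W(k)|U_{-1}|^2U_1$ up to a negligible error.
- The triples linear in $Z$ are $(3,1,-1)$, $(-1,1,3)$ and $(-1,-3,-1)$. Up to negligible errors they give
$$2gU_3\bar U_1U_{-1}+gU_{-1}^2\bar U_{-3}.$$
- Terms quadratic or cubic in $Z$ are negligible by (15).

The harmonic $-1$ is symmetric. With $W_k=W+\hat W(k)$, we arrive at

$$i\partial_tA=-\tfrac12A''+\Big\{W|A|^2+W_k|\tilde A_*|^2-\frac{g^2}{k^2}\big(2|A|^2|\tilde A_*|^2+|\tilde A_*|^4\big)\Big\}A+\mathcal R,\tag{23}$$

where $\mathcal R$ is negligible.

*Step 2: removal of the first two orders.* Put $V=W_k\rho$ and $V_*=W_k\rho_*$. These functions and their derivatives are $O(\langle y\rangle^{-3})$. Also $\int V_*=b_kN_*$, where $b_k=\hat W(0)+\hat W(k)=b+O(k^{-2})$.

Define

$$\Phi=\pm\int_{\mp kT}^{y\pm kt}V_*(x)\,dx,\qquad f=\pm\Phi Q'+\tfrac12\tilde V_*Q .$$

Then

$$\partial_t\Phi=k\tilde V_*,\qquad\Phi'=\pm\tilde V_*,\qquad\partial_tf=\pm k\big(\tilde V_*Q'+\tfrac12\tilde V_*'Q\big),\qquad2Qf=\pm(\Phi\rho)'.\tag{24}$$

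Substitute $A=e^{i\omega t-i\Phi/k}\psi$ in (23). This cancels the potential $\tilde V_*$ and turns $-\frac12\partial_y^2$ into

$$-\tfrac12\partial_y^2\pm\frac ik\big(\tilde V_*\partial_y+\tfrac12\tilde V_*'\big)+\frac{\tilde V_*^2}{2k^2}.$$

Next write $\psi=Q+k^{-2}f+w$. By (24), the term $ik^{-2}\partial_tf$ cancels the action of the middle operator on $Q$. What remains is

$$i\partial_tw=\mathcal Lw+k^{-2}G+\mathcal E+\mathcal R,\tag{25}$$

with $\mathcal R$ negligible and

$$G=\mathcal Lf+\Big\{\tfrac12\tilde V_*^2+W_k(2\tilde Q_*\tilde f_*)-g^2(2\rho\tilde\rho_*+\tilde\rho_*^2)\Big\}Q.\tag{26}$$

The error $\mathcal E$ collects four kinds of terms:

- the term $\pm ik^{-1}(\tilde V_*\partial_y+\frac12\tilde V_*')(k^{-2}f+w)$;
- the linear coupling $Q\,W_k(2\tilde Q_*\operatorname{Re}\tilde w_*)$;
- terms at least quadratic in $k^{-2}f+w$ and $k^{-2}f_*+w_*$;
- terms carrying a factor $k^{-2}$ and at least one of these two quantities.

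Write $\|w\|_s=\|w_+\|_{H^s}+\|w_-\|_{H^s}$. By (3) and the decay of the profiles, for $s\ge1$,

$$\|\mathcal E\|_{H^s}\le C\Big\{k^{-4}+k^{-3}\langle kt\rangle^{-3}+\big(k^{-1}+\langle kt\rangle^{-3}\big)\|w\|_{s+1}+\|w\|_s^2\Big\}.\tag{27}$$

Regard $G$ and $\Phi$ as functions of $\tau=kt\in\mathbb R$ and $y$. Since $\mathcal LQ'=0$, we may replace $\Phi(\tau,y)$ by $\Phi(\tau,y)-\Phi(\tau,0)$ in $\mathcal Lf$. Therefore

$$\|G(\tau)\|_{H^s}\le C\langle\tau\rangle^{-3}.\tag{28}$$

At $t=-T$, the function $\Phi$ and its derivatives are $O(k^{-3}\langle y\rangle^4)$. Hence $\|w(-T)\|_s\le Ck^{-4}$.

*Step 3: the remainder.* Let $\varepsilon_s=\sup_{|t|\le T}\|w\|_s$. Lemma 2 gives $\varepsilon_1\le C/k$, and $\varepsilon_s\le C$ for each fixed $s$. By interpolation, $\varepsilon_s\le Ck^{-1/2}$.

Duhamel's formula for (25), with (27) and (28), gives

$$\varepsilon_s\le C\big(k^{-3}+k^{-1}\varepsilon_{s+1}+\varepsilon_s^2\big).$$

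Absorb the quadratic term and iterate three times. This yields $\varepsilon_s\le Ck^{-3}$, so $\mathcal E$ is negligible.

We also have $\|(S(T-t)-S(T))h\|_{H^1}\le C|t|\,\|h\|_{H^3}$ for $|t|\le T$. By (28), $\int|\tau|\,\|G\|_{H^3}\,d\tau\le C$, and the contribution of $|\tau|>kT$ to $\int G\,d\tau$ is $O(k^{-2})$. Duhamel's formula now gives

$$w(T)=-k^{-3}S(T)\Big(i\int_{\mathbb R}G\,d\tau\Big)+O(k^{-4})\qquad\text{in }H^1.\tag{29}$$

*Step 4: the integral of $G$.* We have

$$\pm\int[\Phi(\tau,y)-\Phi(\tau,0)]\,d\tau=b_kN_*\,y,\qquad\int\tilde V_*\,d\tau=b_kN_*.$$

Thus $\int\mathcal Lf\,d\tau=b_kN_*\,\mathcal L(yQ'+\frac12Q)$, which is evaluated in (7).

Next, $\tilde\Phi_*=\mp\int_{\pm kT}^yV$ does not depend on $\tau$. By (24) applied to the other soliton,

$$2\tilde Q_*\tilde f_*=V\tilde\rho_*\mp\tilde\Phi_*\tilde\rho_*' .$$

Its $\tau$-integral is $N_*V$. The second term inside the braces of (26) therefore integrates to $N_*W_k^2\rho$.

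The term $2\rho\tilde\rho_*$ integrates to $2N_*\rho$. The terms $\tilde V_*^2$ and $\tilde\rho_*^2$ integrate to constants. Altogether, for a real constant $\gamma=O(1)$,

$$\int G\,d\tau=N_*\Big\{b_k(q\hat W'-\hat W)(D)\rho+W_k^2\rho-2g^2\rho\Big\}Q+\gamma Q=(N_*\Theta+\gamma)Q+O(k^{-2}).$$

Since $S(T)(iQ)=iQ$, the constant $\gamma$ only changes the overall phase by $O(k^{-3})$.

Finally, at $t=T$ we have

$$\Phi(y)=\Phi(0)+O(k^{-3}\langle y\rangle^4),\qquad\Phi(0)=bN_*+O(k^{-2}),$$

and the $y$-derivatives of $\Phi$ are $O(k^{-3}\langle y\rangle^3)$. Hence

$$Q+k^{-2}f=Q(\cdot\pm bN_*k^{-2})+O(k^{-4})\qquad\text{in }H^1.$$

Together with (29), this proves (21). ∎

For the dipolar kernel $b=4a+2a_{dd}$ is positive. Each soliton therefore emerges *behind* its free trajectory, by the distance $(2a+a_{dd})N_\mp/(2v^2)$. Solitons bound by contact attraction have $b=2g<0$ and emerge ahead. The signs differ because the exchange term samples $\hat W$ at the large momentum $k$, where the dipolar model is repulsive.

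### 3.3. Energy of the quasi-solitons

Let $\Delta E_\pm=E(A_\pm)-E(Q_\pm)$. This is the energy gained by each packet in the frame moving with velocity $\pm v$.

**Theorem 3.** *We have $P(A_\pm)=O(v^{-4})$ and*

$$\Delta E_\pm=\frac{N_\mp^2}{128\,v^6}\int Q_\pm^2\,(\Theta_\pm')^2\,dy+O(v^{-7}).\tag{30}$$

*The integral is strictly positive for every soliton unless $K\equiv0$, in which case it vanishes. In particular, it is positive for every dipolar soliton.*

The centre-of-mass energy $P^2/(2N)$ is only $O(v^{-8})$. Thus (30) is internal energy, which no translation, phase rotation or boost can remove.

*Proof.* By (21), up to a phase and a translation,

$$A=Q+h,\qquad h=-k^{-3}N_*S(T)(i\Theta Q)+O(k^{-4})\quad\text{in }H^1.$$

The soliton $Q$ is a critical point of $E(\phi)+\omega\int|\phi|^2$. By (20), the atom number is unchanged up to $O(e^{-cv})$. Hence

$$\Delta E=\langle\mathcal Lh,h\rangle+O(k^{-9}).$$

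The quadratic form is conserved by $S(t)$. The second identity in (7), with $k=2v$, gives (30).

Next, $P(A)=-2\int Q'\operatorname{Im}h+O(k^{-6})$. The functional $\int Q'\operatorname{Im}h$ is conserved by $S(t)$, because $\mathcal LQ'=0$. On $i\Theta Q$ it equals $\frac12\int\rho'\,M(D)\rho$, which is zero because $M$ is even. This proves the bound on $P$.

Suppose that the integral in (30) vanishes. By Lemma 1, $Q$ is real analytic, so $\Theta'=0$ and $qM(q)\hat\rho(q)=0$. The function $\hat\rho$ is also real analytic, and $\hat\rho(0)=N>0$. Therefore $M\equiv0$.

For the dipolar kernel this already contradicts $M(0)=-12a_{dd}(a+2a_{dd})$. For a general kernel, (4) gives $g\hat K(0)=0$ and

$$b\,(q\eta)'+\eta^2=0,\qquad\eta(0)=0.$$

If $b=0$, then $\eta\equiv0$. If $b\ne0$, integration gives

$$|\eta(q)|\le|b|^{-1}\sup_{[0,q]}\eta^2\qquad(q>0),$$

so $\eta$ vanishes near $0$. Uniqueness for the differential equation on $q>0$ then gives $\eta\equiv0$. In both cases $\hat K$ is constant, so $K\equiv0$. Conversely, $K\equiv0$ gives $M\equiv0$. ∎

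For wide solitons the coefficient has a closed form.

**Corollary.** *Let $Q_\pm$ be dipolar ground states, with the ratio $a/a_{dd}<1$ fixed. As $\kappa=(a_{dd}-a)N_\pm\to0$,*

$$\lim_{v\to\infty}v^6\Delta E_\pm=\frac3{35}\,a_{dd}^2\,(a+2a_{dd})^2\,(a_{dd}-a)^4\,N_\pm^7N_\mp^2\,\big(1+o(1)\big).\tag{31}$$

*Proof.* Write $Q(y)=\sqrt{N\kappa}\,\varphi(\kappa y)$. Then $\|\varphi\|_2=1$, and $\varphi$ minimizes

$$\tfrac12\int(\varphi')^2-\int\varphi^2\,\frac{\hat W(\kappa D)}{\hat W(0)}\,\varphi^2 .$$

The multiplier is uniformly bounded and tends to $1$ locally uniformly. The Gagliardo–Nirenberg inequality bounds the minimizers in $H^1$. They therefore form a minimizing family for $\frac12\int(\varphi')^2-\int\varphi^4$.

By the compactness argument in the Proposition, they converge in $H^1$ to the symmetric decreasing minimizer $\varphi_0=2^{-1/2}\operatorname{sech}$. The multiplier $M/M(0)$ is bounded and continuous, and it depends only on the ratio $a/a_{dd}$. Hence

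$$\frac{\int Q^2(\Theta')^2}{M(0)^2N^3\kappa^4}\longrightarrow\int\varphi_0^2\,\big[(\varphi_0^2)'\big]^2=\frac8{105}.$$

Inserting this and the value of $M(0)$ in (30) gives (31). ∎

## 4. Summary and discussion

We have described fast collisions throughout the range $0\le a<a_{dd}$ in which the quasi-1D dipolar model has bright solitons. The insensitivity to the phase difference seen in [5] holds with an exponentially small error. The quasi-solitons seen there are, at large $v$, delayed copies of the incoming solitons carrying the explicit excitation (21).

The excitation has amplitude of order $v^{-3}$ and energy of order $v^{-6}$. Both powers are exact, because the coefficient in (30) is positive. Among all interactions satisfying (3), only the pure contact interaction is elastic at this order.

Since all constants are at most $e^{BT}$, the results remain valid for $T\le\epsilon\ln v$ with $\epsilon$ small. This is the time scale of [7]. On it, the errors in (19), (21) and (30) are bounded by $v^{B\epsilon}\exp(-v^{1-B\epsilon})$, $v^{-4+B\epsilon}$ and $v^{-7+B\epsilon}$, respectively.

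The theorems do not cover slow collisions or the limit $t\to\infty$ at fixed $v$. We have not determined the optimal constant $c$ in Theorem 1, or a numerical value for the velocity above which the estimates apply. They concern the reduced equation (1), which leaves out the transverse excitations that a fast collision can create in a three-dimensional waveguide.

## References

[1] Strecker K E, Partridge G B, Truscott A G and Hulet R G 2002 *Nature* **417** 150; Khaykovich L *et al.* 2002 *Science* **296** 1290

[2] Nguyen J H V, Dyke P, Luo D, Malomed B A and Hulet R G 2014 *Nature Phys.* **10** 918

[3] Cuevas J, Malomed B A, Kevrekidis P G and Frantzeskakis D J 2009 *Phys. Rev. A* **79** 053608

[4] Young-S L E, Muruganandam P and Adhikari S K 2011 *J. Phys. B* **44** 101001

[5] Chiquillo E 2014 Bright solitons in a quasi-one-dimensional reduced model of a dipolar Bose-Einstein condensate with repulsive short-range interactions, arXiv:1406.1401

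[6] Edmonds M J, Bland T, Doran R and Parker N G 2017 *New J. Phys.* **19** 023019 (arXiv:1610.01022)

[7] Abou Salem W K, Fröhlich J and Sigal I M 2009 *Commun. Math. Phys.* **291** 151 (arXiv:0804.1608)

[8] Perelman G 2011 *Ann. Inst. H. Poincaré C* **28** 357; Moutinho A 2024 arXiv:2403.12336

[9] Martel Y and Merle F 2011 *Ann. Math.* **174** 757 (arXiv:0709.2672); Muñoz C 2009 arXiv:0903.1240

[10] Peleg A, Chertkov M and Gabitov I 2003 *Phys. Rev. E* **68** 026605; Soneson J and Peleg A 2004 *Physica D* **195** 123; Peleg A and Chakraborty D 2019 arXiv:1907.08664

[11] Malomed B A 1992 *J. Opt. Soc. Am. B* **9** 2075

[12] Joly J-L, Métivier G and Rauch J 1995 *Ann. Sci. École Norm. Sup.* **28** 51

[13] Kato T and Masuda K 1986 *Ann. Inst. H. Poincaré C* **3** 455; Hayashi N and Saitoh S 1990 *Commun. Math. Phys.* **129** 27

[14] Neishtadt A I 1984 *J. Appl. Math. Mech.* **48** 133

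[15] Cazenave T 2003 *Semilinear Schrödinger Equations* (Providence: American Mathematical Society)

[16] Lieb E H and Loss M 2001 *Analysis* 2nd edn (Providence: American Mathematical Society)
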